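# The most locally repulsive determinantal point processes with a prescribed range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biscio and Lavancier identified the most locally repulsive stationary determinantal point process (DPP) with intensity $\rho$ and a kernel of range $R$, provided $R$ is below a threshold $M$. They left the case $R>M$ open. We solve the problem for every $R$ in dimensions $d=1,2,3$, with explicit formulas for the Fourier transform of the optimal kernel and for the optimal value. In every dimension, we solve it up to a larger threshold, and we show that a large range $R$ increases the least Laplacian of the pair correlation function at the origin by $4\pi^2d/(3R^2)+o(R^{-2})$.

## 1. Introduction

Determinantal point processes (DPPs) go back to Macchi's description of fermions [12]. In spatial statistics they serve as models for regular point patterns, with tractable moments and likelihood [10]. A kernel vanishing beyond a distance $R$ gives an $R$-dependent process, and it is natural to ask how much repulsiveness this restriction costs.

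Biscio and Lavancier [2] made the question precise by means of the pair correlation function $g$. For DPPs, their criterion reads as follows.

**Definition 1.1.** In a class of stationary DPPs with the same intensity and with $g(0)=0$, a process is *most locally repulsive* if it minimizes $\Delta g(0)$. We set $\Delta g(0)=+\infty$ if $g$ is not twice differentiable at $0$.

Without a constraint on the range, they proved that the optimal kernel $C_B$ is the Fourier transform of the indicator function of a ball. For a range $R\le M$, with $M$ recalled in Section 3.2, they obtained the optimal kernel from a theorem of Ehm, Gneiting and Richards [8], whose one-dimensional case is due to Bohman [4]. For such ranges the existence condition $\mathcal F(C)\le1$ can be ignored in the optimization. For $R>M$ it cannot, and finding the optimal kernel is posed as an open problem in [2, Section 4]. Later studies of repulsiveness concern DPPs on spheres [13] and couplings with Palm distributions [14]. To our knowledge, the case $R>M$ has remained open in every dimension.

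We solve it for all $R$ when $d\le3$ (Theorem 3.3). In any dimension, we solve it up to a threshold $M_2>M$ (Corollary 3.4), which also shows that the representation of the solution stated in [2, Proposition 4.3] needs to be corrected. We further obtain, in any dimension, the sharp behavior as $R\to\infty$ (Theorem 4.1). For $d\ge4$ and arbitrary $R$, we determine the form of the solution but not its coefficients.

Our method is the Chebyshev–Markov–Stieltjes pairing of a quadrature formula with Hermite interpolation. Holt and Vaaler [9] developed it for band-limited functions with Bessel nodes, and our integral formula for the interpolation error is in the spirit of their work. The quadratures with a prescribed pair of nodes are due to Littmann [11] and to Carneiro, Chandee, Littmann and Milinovich [6], who used them for one-sided approximation of indicator functions. We show that these quadratures also govern the problem of [2]. The interpolants are different, and the main difficulty is to keep them between $0$ and $1$. This always succeeds when $d\le3$ and sometimes fails when $d\ge4$.

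Section 2 reduces the problem to one variable. Section 3 treats a given range, and Section 4 large ranges. All proofs are in Section 5.

## 2. Stationary DPPs with compactly supported kernels

Write $\mathcal F(C)(\xi)=\int C(x)e^{2i\pi x\cdot\xi}\,dx$. We work under the following condition from [2].

**Condition $\mathcal K_c(\rho,R)$.** The kernel $C:\mathbb R^d\to\mathbb R$ is even and continuous, $C(0)=\rho$, $C(x)=0$ for $|x|\ge R$, and $0\le\mathcal F(C)\le1$.

The process $\mathrm{DPP}(C)$, with joint intensities $\det[C(x_i-x_j)]$, then exists [10]. It satisfies $g=1-C^2/\rho^2$ and, by [2, Section 6.1],
$$\Delta g(0)=\frac{8\pi^2}{\rho}\int|\xi|^2\mathcal F(C)(\xi)\,d\xi .$$
Let $V(\rho,R)$ be the infimum of this quantity under $\mathcal K_c(\rho,R)$, and call a kernel *optimal* if it attains it. Averaging over rotations preserves both the condition and $\Delta g(0)$, so isotropic kernels suffice to compute $V$.

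For a function $F$ of one variable, put
$$m(F)=\int_0^\infty F(t)\,t^{d-1}dt,\qquad e(F)=\int_0^\infty F(t)\,t^{d+1}dt .$$
We call $m(F)$ the mass of $F$.

**Definition 2.1.** A *profile* is an even entire function $F$ of exponential type at most $2$, with $0\le F\le1$ on $\mathbb R$ and $e(F)<\infty$.

By the Paley–Wiener theorem, the relation $\mathcal F(C)(\xi)=F(\pi R|\xi|)$ is a bijection between the isotropic kernels satisfying $\mathcal K_c(\rho,R)$ with $\Delta g(0)<\infty$ and the profiles of mass $\mu$, where
$$\mu=\tfrac12\,\rho\,\pi^{d/2}\,\Gamma(d/2)\,R^d .\qquad\text{Moreover,}\qquad \Delta g(0)=\frac{8\,e(F)}{R^2\mu}. \tag{2.1}$$

## 3. Most repulsive DPPs with a given range

### 3.1. A parametric family

Let $\nu=d/2-1$, $c_d=2^{d-2}\Gamma(d/2)^2$ and
$$A(t)=\Gamma(\nu+1)(2/t)^\nu J_\nu(t),\qquad B(t)=\Gamma(\nu+1)(2/t)^\nu J_{\nu+1}(t).$$
For $d=1$ these are $\cos t$ and $\sin t$. Denote by $a_k$ and $b_k$ the positive zeros of $A$ and $B$, so that $b_0:=0<a_1<b_1<a_2<\cdots$. Put
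$$E=A^2+B^2,\qquad D=E-\frac{(d-1)AB-|AB|}{t}.$$

For $r\ge a_1$, define
$$P_r^+(t)=tB(t)A(r)-rB(r)A(t)\quad\text{if }A(r)B(r)\ge0,$$
$$P_r^-(t)=rA(r)B(t)-tA(t)B(r)\quad\text{if }A(r)B(r)\le0 .$$
Thus the sign $+$ is allowed on the intervals $[b_{k-1},a_k]$, and the sign $-$ on the intervals $[a_k,b_k]$.

Fix $r$ and an allowed sign. The *nodes* are the zeros of $P_r^\pm$ in $[0,\infty)$, one of which is $r$. A node is *inner* if it is smaller than $r$, and *outer* if it is larger. Set
$$\Phi(x)=\prod_{t\text{ outer}}\Big(1-\frac{x}{t^2}\Big)^2,\qquad \omega(x)=\prod_{t\text{ inner}}(x-t^2)^2,$$
except that for the sign $-$ the node $0$ contributes to $\omega$ the factor $x$ instead of $x^2$. The infinite product has a closed form, since $\Phi(t^2)$ is a constant multiple of $P_r^\pm(t)^2/\big((t^2-r^2)^2\omega(t^2)\big)$.

**Definition 3.1.** Let $Q$ be the Hermite interpolation polynomial of $1/\Phi$ at the zeros of $\omega$. That is, $\deg Q<\deg\omega$ and $(1-\Phi Q)/\omega$ is entire. We put
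$$F_r^\pm(t)=\Phi(t^2)\,Q(t^2).$$
If only one sign is allowed at $r$, the set $\mathcal G_r$ consists of this single function. If both are allowed, $\mathcal G_r$ consists of the convex combinations of $F_r^+$ and $F_r^-$. Finally, $\mathcal G=\bigcup_{r\ge a_1}\mathcal G_r$.

The family $\mathcal G$ is a one-parameter path starting at $F_{a_1}^+=0$. We give the nodes the weights
$$w(t)=\frac{2c_d}{D(t)}\quad(t>0),\qquad w(0)=\frac{d\,c_d\,rA(r)}{rA(r)-dB(r)},$$
and we define the finite sum
$$\Lambda(r)=\sum_{t\text{ inner}}w(t)\,(r^2-t^2).$$
When both signs are allowed, they give the same value of $\Lambda(r)$.

### 3.2. Optimal kernels

**Proposition 3.2.** *In any dimension and for every $r\ge a_1$,*
$$V(\rho,R)\ge\frac8{R^2}\Big(r^2-\frac{\Lambda(r)}{\mu}\Big). \tag{3.1}$$
*If some $F\in\mathcal G_r$ of mass $\mu$ is nonnegative on $[0,r]$, then equality holds, and $F$ is the profile of the unique isotropic optimal kernel.*

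In dimension at most three, this settles the problem.

**Theorem 3.3.** *Let $d\in\{1,2,3\}$, $\rho>0$ and $R>0$. Exactly one function $F\in\mathcal G$ has mass $\mu$. The kernel $C_R$ defined by*
$$\mathcal F(C_R)(\xi)=F(\pi R|\xi|)$$
*satisfies $\mathcal K_c(\rho,R)$, and $\mathrm{DPP}(C_R)$ is most locally repulsive under this condition. No other isotropic kernel is optimal. Moreover,*
$$V(\rho,R)=\frac8{R^2}\max_{r\ge a_1}\Big(r^2-\frac{\Lambda(r)}{\mu}\Big),$$
*and the maximum is attained at any $r$ such that $F\in\mathcal G_r$.*

The first three pieces of the path are optimal in every dimension. Define
$$M^d=\frac{2^{d-2}\Gamma(d/2)\,a_1^2}{\rho\,\pi^{d/2}},\qquad M_1^d=\frac{d(d+2)}{a_1^2}M^d,\qquad M_2^d=\Big(1+\frac d{d+2}\Big(\frac{b_1^2}{d+2}-2\Big)\Big)M_1^d .$$
The constant $M$ is the threshold of [2]. For $d=2$ and $\rho=1$, the three values are about $1.36$, $1.60$ and $2.16$.

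**Corollary 3.4.** *For any $d\ge1$ and $R\le M_2$, the isotropic optimal kernel $C_R$ is unique.*

*(a) If $R\le M$, its profile is $(R/M)^dA(t)^2/(1-t^2/a_1^2)^2$.*

*(b) If $M\le R\le M_1$, then $C_R=u*u$, where $u$ is the multiple of $\big(A(2r|x|/R)-A(r)\big)\mathbf 1_{\{|x|<R/2\}}$ with $\int u=1$, and $r\in[a_1,b_1]$ is fixed by $\int u^2=\rho$.*

*(c) If $M_1\le R\le M_2$, its profile is*
$$\Big(\frac{d\,B(t)}{t\,(1-t^2/b_1^2)}\Big)^2(1+\eta t^2),\qquad \eta=\frac{d+2}{d\,b_1^2}\Big(\frac{R^d}{M_1^d}-1\Big),$$
*and $V(\rho,R)=8b_1^2R^{-2}\big(1-\frac2{d+2}(M_1/R)^d\big)$.*

Part (a) recovers [2, Proposition 4.2]. Part (b) confirms, without regularity assumptions, the form proposed in [2, Proposition 4.3]. At $R=M_1$, the function $u$ is the extremal function of Carlen and Loss for Nash's inequality [5].

Proposition 4.3 of [2] also states that for every $R$ some optimal kernel equals $u*u$, with $u$ radial and compactly supported. This fails for $M_1<R\le M_2$. Indeed, the profile in (c) has simple zeros at $\pm i/\sqrt\eta$, so it is not the square of an entire function. The argument in [2] replaces a sum of convolution squares by a single term, which need not preserve the constraint $\mathcal F(C)\le1$.

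### 3.3. Higher dimensions

The path $\mathcal G$ consists entirely of profiles only when $d\le3$.

**Proposition 3.5.** *As $k\to\infty$,*
$$1-F^+_{a_k}(0)\sim\frac{2\pi^2}{3c_d}\,a_k^{\,d-4}.$$
*For $d=4$ the right-hand side is $\pi^2/6>1$. Hence, if $d\ge4$, then $F^+_{a_k}(0)<0$ for all large $k$.*

The solution nevertheless always has a finite expression in terms of Bessel functions. The next statement replaces [2, Proposition 4.3].

**Proposition 3.6.** *For all $d$, $\rho$ and $R$, an isotropic optimal kernel exists. The profile of any such kernel equals $|p_1A+p_2B|^2/p_3^2$ on $\mathbb R$, for some complex polynomials $p_1,p_2$ and some real polynomial $p_3$.*

## 4. Most repulsive DPPs with a large range

Let $\tau$ be the radius of the ball of volume $\rho$, so that $\mathcal F(C_B)=\mathbf 1_{\{|\xi|\le\tau\}}$. For this kernel, $\Delta g(0)=8\pi^2d\tau^2/(d+2)$. It is shown in [2, Proposition 4.1] that $C_B$ is a limit of compactly supported kernels. We determine the best possible rate for $\Delta g(0)$.

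Define the entire function
$$\psi(y)=\frac{\sin^2\pi y}{\pi^2}\Big(\sum_{j\ge1}\frac1{(y+j)^2}+\frac1{2y^2}-\frac1y\Big).$$
Then $1-2\psi$ is Vaaler's odd approximation of exponential type $2\pi$ to the sign function [15].

**Theorem 4.1.** *For all $d\ge1$ and $\rho>0$, as $R\to\infty$,*
$$V(\rho,R)=\frac{8\pi^2d\,\tau^2}{d+2}+\frac{4\pi^2d}{3R^2}+o(R^{-2}).$$
*If $C_R$ is an isotropic optimal kernel, the value of $\mathcal F(C_R)$ at $|\xi|=\tau+y/R$ converges to $\psi(y)$, locally uniformly in $y\in\mathbb R$.*

To leading order, the cost of a finite range thus does not depend on the intensity.

## 5. Proofs

We use standard properties of Bessel functions [1, 16]. First,
$$A'=-B,\qquad B'=A-\frac{d-1}tB,\qquad E'=-\frac{2(d-1)}tB^2, \tag{5.1}$$
so $E$ is nonincreasing on $[0,\infty)$, with $E(0)=1$. Next, as $|t|\to\infty$ with $\operatorname{Re}t\ge0$,
$$A(t)=\sqrt{2c_d/\pi}\;t^{-(d-1)/2}\Big(\cos\big(t-\tfrac{(d-1)\pi}4\big)+O\big(e^{|\operatorname{Im}t|}/|t|\big)\Big), \tag{5.2}$$
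and the same holds for $B$ with a sine. Finally, Lommel's formulas read
$$\frac{P_r^+(t)}{t^2-r^2}=\int_0^1A(ty)A(ry)y^{d-1}dy,\qquad \frac{P_r^-(t)}{t^2-r^2}=\int_0^1B(ty)B(ry)y^{d-1}dy. \tag{5.3}$$
On the diagonal, these two integrals are the positive functions
$$k^+(t)=\tfrac12\big(E-(d-2)AB/t\big),\qquad k^-(t)=\tfrac12\big(E-dAB/t\big).$$
For an allowed sign we have $k^\pm(r)=D(r)/2$, and in particular $D>0$. Evaluating $k^->0$ at a point of $(0,a_1)$ where $A=B$ shows that $a_1>d/2$.

We also use three classical facts about an entire function $G$ of exponential type at most $\sigma$; see [3].

- If $|G|\le1$ on $\mathbb R$, then $|G(z)|\le e^{\sigma|\operatorname{Im}z|}$.
- If $G$ is nonnegative and integrable on $\mathbb R$, then $G=|U|^2$ on $\mathbb R$ for some entire $U$ of type at most $\sigma/2$.
- If $\sigma=2\pi$ and $G$ is integrable, then $\int G=\sum_{j\in\mathbb Z}G(j)$ (Poisson summation).

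### 5.1. Proof of Proposition 3.2

Fix $r$ and an allowed sign, and write $P=P_r^\pm$ and $s=r^2$. We need two lemmas. The first is the quadrature of [6, 11] for the weight $t^{d-1}$.

**Lemma 5.1.** *The zeros of $P$ are real, and the nonzero ones are simple. For the sign $+$, the nodes consist of one point in each $[b_{j-1},a_j]$, $j\ge1$. For the sign $-$, they consist of $0$ and one point in each $[a_j,b_j]$. If $G$ is even, entire of exponential type at most $2$, nonnegative on $\mathbb R$ and of finite mass, then*
$$m(G)=\sum_{t\text{ node}}w(t)G(t).$$

Let $t_+$ be the smallest outer node and $t_-$ the largest inner node. An inner node exists except in the trivial case $F^+_{a_1}=0$. As a function of $t^2$, $P^2$ is entire of order $1/2$. Hadamard's theorem and (5.3) therefore give
$$\Pi(x):=\frac{\omega(x)\Phi(x)}{\omega(s)\Phi(s)},\qquad \Pi(t^2)=\Big(\frac{2P(t)}{D(r)(t^2-r^2)}\Big)^2. \tag{5.4}$$

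Put $I=\frac1{2\pi}\int_{\mathbb R}|\Pi(s+iy)|^{-1}dy$. In the product for $|\Pi(s+iy)|$, all factors are at least $1$, and a positive node $t\ne r$ contributes $1+y^2/(t^2-s)^2$. Keep one or two factors, and use
$$\frac1{2\pi}\int_{\mathbb R}\frac{dy}{(1+y^2/\alpha^2)(1+y^2/\beta^2)}=\frac{\alpha\beta}{2(\alpha+\beta)}\le\frac{\alpha+\beta}8 .$$
This gives
$$I\le\frac{t_+^2-r^2}2\qquad\text{and, if }t_->0,\qquad I\le\min\Big(\frac{r^2-t_-^2}2,\ \frac{t_+^2-t_-^2}8\Big). \tag{5.5}$$

**Lemma 5.2.** *The function $F=F_r^\pm$ is even, entire of exponential type at most $2$, and $O(|t|^{-d-3})$ on $\mathbb R$. It satisfies $F\le1$ on $\mathbb R$ and $F\ge0$ on $[t_-,\infty)$. For $t\ge0$ with $t\ne r$,*
$$\big|F(t)-\mathbf 1_{\{t<r\}}\big|\le\frac{I\,\Pi(t^2)}{|t^2-r^2|}. \tag{5.6}$$

We now deduce the proposition. Let $G$ be any profile. Lemma 5.1, applied to $G$ and to $t^2G$, gives
$$e(G)-r^2m(G)=\sum_{t\text{ node}}w(t)(t^2-r^2)G(t)\ge-\Lambda(r). \tag{5.7}$$
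By (2.1), this proves (3.1). Equality holds exactly when $G=0$ at the outer nodes and $G=1$ at the inner nodes of positive weight.

Every $F\in\mathcal G_r$ takes these values, because the nodes of positive weight do not depend on the sign when both signs are allowed. If $F\ge0$ on $[0,r]$, then $F$ is a profile by Lemma 5.2. If also $m(F)=\mu$, it is therefore optimal.

For uniqueness, let $G$ be another optimal profile. Let $P_*$ be $A$ if $A(r)=0$, $B$ if $B(r)=0$, and $P$ otherwise. The zeros of $P_*$ are simple, and they are the nodes of positive weight and their negatives. At each of them other than $\pm r$, the functions $F$ and $G$ take the same extreme value, $0$ or $1$. Hence
$$Y=(G-F)(t^2-r^2)^2/P_*^2$$
is entire.

By (5.2), $|P_*(z)|\ge c|z|^{-(d-1)/2}e^{|\operatorname{Im}z|}$ with $c>0$ on a sequence of circles whose radii tend to infinity. So $Y$ is a polynomial. Also by (5.2), $t^{d-1}P_*(t)^2$ is bounded below for large $t$ in a periodic union of intervals. The finiteness of $e(|G-F|)$ then forces $Y$ to be constant. Since $m(G)=m(F)$, this constant is $0$. ∎

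**Proof of Lemma 5.1.** Call $\mathsf E_*=A_*-iB_*$, with $A_*$ and $B_*$ real entire, a Hermite–Biehler function if it has no real zeros and $|\mathsf E_*(\bar z)|<|\mathsf E_*(z)|$ for $\operatorname{Im}z>0$. The zeros of $A_*$ and $B_*$ are then real and simple. We use two results on the associated de Branges space $\mathcal H(\mathsf E_*)$.

(i) [7, Theorem 22] If $Z\in\{A_*,B_*\}$ and $Z/\mathsf E_*\notin L^2(\mathbb R)$, then for all $U\in\mathcal H(\mathsf E_*)$,
$$\int_{\mathbb R}|U/\mathsf E_*|^2=\pi\sum_{Z(t)=0}\frac{|U(t)|^2}{(A_*B_*'-A_*'B_*)(t)} .$$

(ii) [9, Section 5] The function $\mathsf E=A-iB$ is Hermite–Biehler. The space $\mathcal H(\mathsf E)$ consists of the entire $U$ of exponential type at most $1$ with $\int_{\mathbb R}|U|^2|t|^{d-1}dt<\infty$, and this integral equals $(2c_d/\pi)\int_{\mathbb R}|U/\mathsf E|^2$.

Write $G=|U|^2$ with $U\in\mathcal H(\mathsf E)$. In each use of (i) below, the hypothesis on $Z$ follows from (5.2). Note that $AB'-A'B=E-(d-1)AB/t$, which equals $1/d$ at $0$.

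If $A(r)B(r)=0$, the quadrature is (i) for $\mathsf E$, with $Z=A$ or $Z=B$.

Otherwise, let $\gamma=rB(r)/A(r)$ for the sign $+$, and $\gamma=-rA(r)/B(r)$ for the sign $-$. Then $\gamma>0$, and $\mathsf E_*=(\gamma-iz)\mathsf E$ is Hermite–Biehler, with $A_*=\gamma A-zB$ and $B_*=zA+\gamma B$. The function $P$ is a multiple of $A_*$ for the sign $+$, and of $B_*$ for the sign $-$. A direct computation gives
$$\frac{A_*B_*'-A_*'B_*}{\gamma^2+t^2}=AB'-A'B+\frac{\gamma E}{\gamma^2+t^2}.$$
At a positive node the last term is $|AB|/t$, so the right-hand side is $D(t)$. At $0$ the right-hand side is $1/d+1/\gamma$. Applying (i) to $(\gamma-iz)U\in\mathcal H(\mathsf E_*)$ yields the quadrature.

Finally, $tB/A$ and $B/(tA)$ have the positive derivatives $2tk^+/A^2$ and $2k^-/(tA^2)$. The former runs from $0$ to $+\infty$ on $[b_{j-1},a_j)$, and the latter from $-\infty$ to $0$ on $(a_j,b_j]$. This locates the nodes. ∎

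**Proof of Lemma 5.2.** Write $x=t^2$. We have $F(t)=\Pi(x)S(x)$, where $S=\omega(s)\Phi(s)Q/\omega$. This rational function vanishes at infinity, and it is the sum of the principal parts of $1/\Pi$ at the zeros of $\omega$. The type and the decay of $F$ follow from (5.2) and (5.4).

In the half-plane $\operatorname{Re}z\le s$, $|\Pi(z)|$ grows at least like $|z|^2$. Closing the contour to the left gives, when $t$ is not a node,
$$\frac1{2\pi i}\int_{s-i\infty}^{s+i\infty}\frac{dz}{(x-z)\Pi(z)}=S(x)-\frac{\mathbf 1_{\{x<s\}}}{\Pi(x)}.$$
Since $|x-z|\ge|x-s|$ on the contour, (5.6) follows. It extends to the nodes other than $r$ by continuity.

All derivatives of $1/\Phi$ are positive on $(-\infty,t_+^2)$, and hence so are its divided differences there. Newton's form of $Q$ shows that $Q\ge0$ on $[t_-^2,\infty)$. The remainder $1/\Phi-Q$ is $\omega$ times a divided difference, and $\omega\ge0$ on $[0,\infty)$. Thus $F\le1$ on $[0,t_+)$.

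For $t\ge t_+$, we combine (5.5), (5.6) and the Cauchy–Schwarz inequality in (5.3):
$$F(t)\le\tfrac12\Pi(t^2)\le\frac{k^\pm(t)}{2k^\pm(r)}.$$
If the sign is $-$ or if $d\le2$, then $2k^\pm(r)\ge E(r)$, while $k^\pm(t)\le\frac12E(t)\big(1+\frac d{2t}\big)\le E(r)$. If the sign is $+$ and $d\ge3$, then
$$t\,(k^+)'=A^2-dk^+=-\tfrac12\Big((d-2)A^2-\frac{d(d-2)}tAB+dB^2\Big).$$
The quadratic form in parentheses is nonnegative for $t\ge d/2$, so $k^+(t)\le k^+(r)$. In both cases $F(t)\le1$. ∎

### 5.2. Proof of Theorem 3.3

The theorem rests on the following lemma.

**Lemma 5.3.** *If $d\le3$, every $F_r^\pm$ is nonnegative on $\mathbb R$.*

On each closed interval where a sign is allowed, the nodes depend continuously on $r$. Hence so do $\Pi$, $\Phi$ and $Q$, and the bound $F_r^\pm=O(t^{-d-3})$ is uniform on the interval. The mass is therefore continuous along the path $\mathcal G$, in any dimension.

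The path starts with mass $0$. By Lemmas 5.1 and 5.3,
$$m(F_{a_k}^+)\ge\sum_{j<k}w(a_j)\ge2c_d(k-1).$$
So some $F\in\mathcal G$ has mass $\mu$. It is nonnegative by Lemma 5.3, and Proposition 3.2 gives all the assertions, including the uniqueness of $F$. ∎

**Proof of Lemma 5.3.** By Lemma 5.2, we may assume $t_->0$ and consider only $0\le t\le t_-$. We use the following tabulated values [1]:

- for $d=2$: $a_1<2.41$, $a_2>5.5$ and $a_2^2J_1(a_2)^2>3.5$;
- for $d=3$: $a_k=k\pi$, $b_1>4.49$ and $b_2>7.7$.

In both dimensions $b_k>k\pi$, since the zeros of $J_\nu$ increase with $\nu$.

For the sign $+$, denote the nodes by $t_1<t_2<\cdots$. When $d=3$ we have $tA=\sin t$ and $tB=A-\cos t$. These nodes then solve $t\cot t=c$ for some $c\in[-\infty,1]$, where $c=-\infty$ means that $t_j=j\pi$.

*Step 1: $d\in\{2,3\}$, sign $+$ and $r\le a_2$.* Here $r=t_2$, and $Q$ is the tangent to $1/\Phi$ at $t_1^2$. It is increasing, and $Q(0)\ge0$ if and only if
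$$\Sigma:=\sum_{j\ge3}\frac{2t_1^2}{t_j^2-t_1^2}\le1 .$$
For $d=2$ we have $t_1^2<0.6\pi^2$ and $t_j>(j-1)\pi$, so $\Sigma\le1.2\sum_{k\ge2}(k^2-1)^{-1}=0.9$.

For $d=3$ we claim that $t_j\ge jt_1$, which gives $\Sigma\le2\sum_{j\ge3}(j^2-1)^{-1}=5/6$. If $c\ge0$, then $t_1\le\pi/2$ and $t_j>(j-1)\pi\ge jt_1$. If $c<0$, the function $h(t)=t+\arctan(t/|c|)$ is concave and increasing, with $h(0)=0$ and $h(t_j)=j\pi$. So $h(jt_1)\le j\pi$, and the claim follows.

*Step 2: a general bound.* Put $q=1-t^2/r^2$ and $\kappa=E(r)/(rD(r))^2$. By the Cauchy–Schwarz inequality, $P(t)^2\le r^2E(r)N(t)$, where
$$N=A^2+\frac{t^2}{r^2}B^2\quad(\text{sign }+),\qquad N=\frac{t^2}{r^2}A^2+B^2\quad(\text{sign }-).$$
In both cases $N(t)\le E(t)\le1$. From (5.4)–(5.6),
$$1-F(t)\le\frac{4I\kappa N}{r^2q^3}\le\frac{2\kappa N}{q^2}. \tag{5.8}$$

If $d=1$, then $\kappa\le r^{-2}$, and $rq\ge r-t\ge\pi/2$ by Lemma 5.1. Hence $1-F\le8/\pi^2<1$.

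It remains to treat $d\in\{2,3\}$, with $r\ge a_2$ for the sign $-$ and $r\ge b_2$ for the sign $+$. The argument $\theta$ of $A+iB$ satisfies $\theta'=1-(d-1)AB/(tE)$. By Lemma 5.1, $[t_-,r]$ contains either an interval $[b_{k-1},a_k]$, on which $\theta'\le1$, or an interval $[a_k,b_k]$ with $k\ge2$, on which $\theta'\le1+(d-1)/(2a_2)<1.16$. On either interval $\theta$ increases by $\pi/2$. Thus $t_-\le r-1.3$.

The function $t\mapsto tq$ is concave. Its values at the endpoints of $[2.5,\,r-1.3]$ are $2.5(1-6.25/r^2)$ and $1.3(1-1.3/r)(2-1.3/r)$. Hence, on this interval,
$$tq\ge1.7\quad(d=2),\qquad tq\ge1.8\quad(d=3). \tag{5.9}$$

*Step 3: $d=2$.* Here $D\ge E$, so $\kappa\le1/(r^2E(r))$. Moreover $(t^2E)'=2tA^2\ge0$.

For $t\ge2.5$, it follows that $\kappa N\le t^{-2}$, and (5.8)–(5.9) give $1-F\le2/1.7^2<1$. For $t\le2.5$, we have $\kappa\le1/(a_2^2E(a_2))<1/3.5$ and $q>0.79$. So $1-F\le2/(3.5\cdot0.79^2)<1$.

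*Step 4: $d=3$.* The identity $(tA)^2+(A-tB)^2=1$ gives
$$t^2E=1-A^2+2tAB,\qquad t^2D=1-A^2+t|AB| .$$
With $\alpha=1-A(r)^2$ and $\beta=r|A(r)B(r)|$, we obtain
$$\kappa\le\frac{\alpha+2\beta}{(\alpha+\beta)^2}\le\frac1\alpha\le\frac1{1-r^{-2}}<1.03 .$$

For $t\ge2.5$, we have $t^2E=1-t^{-1}\sin2t+t^{-2}\sin^2t\le1.56$. By (5.8)–(5.9), $1-F\le2\cdot1.03\cdot1.56/1.8^2<1$.

Now let $t\le2.5$, and note that $|B(t)|=\big|\int_0^1y\sin(ty)\,dy\big|\le1/2$. For the sign $-$, we have $N\le r^{-2}+1/4<0.28$ and $q>0.84$. So $1-F\le2\cdot1.03\cdot0.28/0.84^2<1$.

For the sign $+$, we have $r>7.7$ and $0\le A\le1-t^2/6+t^4/120\le1-t^2/9$. Therefore
$$N\le1-\frac{t^2}9+\frac{t^2}{4r^2}\le1-\frac{3t^2}{r^2}\le q^3 .$$
For $j\ge2$, the nodes satisfy $t_j=(j-\frac12)\pi-\arctan(c/t_j)$. The gap $t_{j+1}-t_j$ is thus at most $\pi$ if $c\le0$, and at most $\pi+1/b_1<3.4$ if $0<c\le1$. Since $r=t_k$ for some $k\ge3$, (5.5) gives
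$$I\le\frac{(r+3.4)^2-(r-3.4)^2}8=1.7\,r .$$
The first inequality in (5.8) now yields $1-F\le6.8\cdot1.03/7.7<1$. ∎

### 5.3. Proof of Corollary 3.4

For $a_1\le r\le b_1$ there is no positive inner node. By Lemma 5.2, all members of $\mathcal G_r$ are then profiles, and Proposition 3.2 applies to them. If $F\in\mathcal G_r$ and $\tilde F\in\mathcal G_{\tilde r}$ are two of them, (5.7) at $r$ and at $\tilde r$ gives $(\tilde r^2-r^2)(m(\tilde F)-m(F))\ge0$. So the mass is nondecreasing in $r$, and it is continuous along the path by Section 5.2. We compute it with Lemma 5.1.

(a) The set $\mathcal G_{a_1}$ is the segment from $0$ to $F_{a_1}^-=A^2/(1-t^2/a_1^2)^2$. The latter has mass $c_da_1^2/2$, which corresponds to $R=M$.

(b) For $r\in[a_1,b_1]$ and the sign $-$, we have $Q=1$, so $F_r^-(t)=\Phi(t^2)$. By (5.3) and $\int_0^1A(ty)y^{d-1}dy=B(t)/t$,
$$\int_0^1\big(A(ry)-A(r)\big)A(ty)\,y^{d-1}dy=\frac{rP_r^-(t)}{t(t^2-r^2)} .$$
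The left-hand side is proportional to $\mathcal F(u)(\xi)$ with $t=\pi R|\xi|$. Hence $\mathcal F(u)(\xi)^2=F_r^-(t)$, as both sides equal $1$ at the origin.

(c) For $r=b_1$, we have $\Phi(t^2)=\big(dB(t)/(t(1-t^2/b_1^2))\big)^2$. The set $\mathcal G_{b_1}$ consists of the functions $\Phi(t^2)(1+\eta t^2)$ with
$$0\le\eta\le-\Phi'(0)=\frac1{d+2}-\frac2{b_1^2}.$$
Their masses are $c_d\big(d+\frac{d^2}2(1+\eta b_1^2)\big)$, which gives $M_1$, $M_2$ and the value of $\eta$. Finally, $\Lambda(b_1)=dc_db_1^2$ gives the value of $V$. ∎

### 5.4. Proof of Proposition 3.5

Let $r=a_k$, with the sign $+$. By (5.4),
$$\Pi(t^2)=\Big(\frac{2rA(t)}{B(r)(t^2-r^2)}\Big)^2 .$$
As $k\to\infty$, (5.2) gives $\Pi(0)\sim2\pi r^{d-3}/c_d$ and $\Pi(s+2\pi iry)\to(\sinh\pi y)^2/(\pi y)^2$. Since $a_{k+1}^2-r^2\sim2\pi r$, we also have $|\Pi(s+2\pi iry)|\ge1+y^2/2$ for large $k$. The contour formula in the proof of Lemma 5.2 and dominated convergence give
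$$1-F(0)=\Pi(0)\int_{\mathbb R}\frac{r\,dy}{(s+2\pi iry)\,\Pi(s+2\pi iry)}\sim\frac{\Pi(0)}r\int_{\mathbb R}\frac{(\pi y)^2\,dy}{\sinh^2\pi y}=\frac{\pi\,\Pi(0)}{3r}.\qquad∎$$

### 5.5. Proof of Proposition 3.6

The profiles $\vartheta F_{a_1}^-(t/L)$, with $0<\vartheta\le1\le L$, realize every positive mass. Profiles form a normal family, so a minimizing sequence has a locally uniformly convergent subsequence. Boundedness of $e$ along the sequence prevents loss of mass, and the limit is optimal by Fatou's lemma.

Let $F=|U|^2$ be an optimal profile, with $U$ of type at most $1$. As $F$ is integrable and uniformly continuous, it tends to $0$ at infinity. So $1-F$ has finitely many real zeros. Let $v$ be a real polynomial with these zeros and their multiplicities.

Let $\mathcal W$ be the space of entire functions of type at most $1$ that are Schwartz functions on $\mathbb R$. For $W\in\mathcal W$, there is a constant $c$ such that $|vW|\le c(1-F)\le2c(1-|U|)$ on $\mathbb R$. Hence, for $W_1,W_2\in\mathcal W$ and small real $\varepsilon_1,\varepsilon_2$, the even part of $|U+v(\varepsilon_1W_1+\varepsilon_2W_2)|^2$ is a profile.

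The first variations of $m$ and $e$ are real linear forms on $\mathcal W$. If they were independent, the inverse function theorem would let us decrease $e$ while keeping $m$ fixed. They are therefore dependent. Using both $W$ and $iW$, we obtain a real polynomial $h=(\alpha+\beta t^2)v\ne0$ such that
$$\int_{\mathbb R}hU\,\overline W\,|t|^{d-1}dt=0\qquad\text{for all }W\in\mathcal W .$$

Let $Y$ be either the even part of $hU$, or $t$ times its odd part. By the Paley–Wiener–Schwartz theorem, $Y(|\xi|)$ is the Fourier transform, with kernel $e^{ix\cdot\xi}$, of a radial distribution supported in the closed unit ball. By the last display, this distribution annihilates the radial test functions supported in the open ball. So it is supported on the unit sphere, and it is a finite combination of normal derivatives of the surface measure.

Thus $Y$ is a combination of the functions $t^jA^{(j)}(t)$. By (5.1), each of these is a combination of $A$ and $B$ with polynomial coefficients. Hence $thU=p_1A+p_2B$, and we take $p_3=th$. ∎

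### 5.6. Proof of Theorem 4.1

For $0\le G\le1$ and $\ell>0$, put
$$X_\ell(G)=\int_0^\infty(t^2-\ell^2)\big(G-\mathbf 1_{[0,\ell]}\big)\,t^{d-1}dt .$$
The integrand is nonnegative. Since $\partial_\ell X_\ell=2\ell(\ell^d/d-m(G))$, the function $\ell\mapsto X_\ell(G)$ is smallest when $\ell^d/d=m(G)$.

Let $\lambda=\pi R\tau$, so that $\mu=\lambda^d/d$. By (2.1), a profile $F$ of mass $\mu$ satisfies
$$\Delta g(0)=\frac{8\pi^2d\,\tau^2}{d+2}+\frac{8d}{R^2}\,\lambda^{-d}X_\lambda(F).$$
We must show that the minimum of $\lambda^{-d}X_\lambda(F)$ tends to $\pi^2/6$.

*Step 1: properties of $\psi$.* We have $\psi(-y)=1-\psi(y)$. For $y>0$, the error formula for the trapezoidal rule gives
$$\psi(y)=\frac{\sin^2\pi y}{\pi^2}\,T(y),\qquad T(y)=3\int_0^\infty\frac{\{u\}(1-\{u\})}{(y+u)^4}\,du,$$
where $\{u\}$ is the fractional part of $u$. So $T$ is positive and decreasing, with $T=O(y^{-3})$ and $T'=O(y^{-4})$. Also $\psi\le1/2$ on $(0,\infty)$, because $\sum_{j\ge1}(y+j)^{-2}\le1/y$.

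Put $\chi=\psi-\mathbf 1_{(-\infty,0)}$ and, for integers $n\ge1$,
$$\phi_n(y)=\psi(y-n)-\psi(y+n).$$
The properties above show that $\phi_n$ is even, lies in $[0,1]$, and is $O(y^{-4})$. Almost everywhere, $\phi_n-\mathbf 1_{[-n,n]}=\chi(\cdot-n)-\chi(\cdot+n)$.

Poisson summation gives $\int(y^2-1)\phi_1=-1$. Hence
$$\int(y^2-1)\big(\chi(y-1)-\chi(y+1)\big)\,dy=-1+\tfrac43=\tfrac13 .$$
Since $y^2\chi(y)\to0$, we may shift the variable in the truncated integrals, which shows that the left-hand side is $4\int y\chi$. Thus
$$\int_{\mathbb R}|y\chi(y)|\,dy=\tfrac1{12}. \tag{5.10}$$

*Step 2: upper bound.* Fix an even Schwartz function $\varphi\ge0$ of exponential type at most $2\pi$, with $\int\varphi=1$. Let $\zeta_n$ be the convolution of $\mathbf 1_{[-2n,2n]}$ with $n^{-1/2}\varphi(n^{-1/2}\,\cdot)$. For every $p$, uniformly in $n$, we have $1-\zeta_n=O(n^{-p})$ on $[0,3n/2]$ and $\zeta_n(y)=O(y^{-p})$ for $y\ge3n$.

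The function $G_n=\phi_n\zeta_n$ is even, lies in $[0,1]$, and has type at most $2\pi(1+n^{-1/2})$. For $y\ge0$ and uniformly in $n$,
$$|G_n(y)-\mathbf 1_{[0,n]}(y)|=O\big((1+|y-n|)^{-3}\big).$$
The region $y\ge3n$ contributes negligibly to $m(G_n)$ and $X_n(G_n)$. Dominated convergence on $[0,3n]$ and (5.10) give
$$n^{-d}X_n(G_n)\to2\int|y\chi|=\tfrac16,\qquad m(G_n)=\ell_n^d/d\quad\text{with }\ell_n=n+O(1).$$

Given a large $\lambda$, take the largest $n$ with $\pi(1+n^{-1/2})\ell_n\le\lambda$. Then $\lambda/\ell_n\to\pi$, and $F(t)=G_n(\ell_nt/\lambda)$ is a profile of mass $\mu$. It satisfies
$$X_\lambda(F)=(\lambda/\ell_n)^{d+2}X_{\ell_n}(G_n)\le(\lambda/\ell_n)^{d+2}X_n(G_n)=\big(\tfrac{\pi^2}6+o(1)\big)\lambda^d .$$

*Step 3: lower bound and limit shape.* Let $F_\lambda$ be optimal. Every sequence $\lambda\to\infty$ has a subsequence along which $F_\lambda(\lambda+\pi y)$ converges locally uniformly. The limit $\psi_*$ has type at most $2\pi$, and $0\le\psi_*\le1$. Along this subsequence, Fatou's lemma gives
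$$\liminf\lambda^{-d}X_\lambda(F_\lambda)\ge2\pi^2\int_{\mathbb R}y\big(\psi_*-\mathbf 1_{(-\infty,0)}\big)\,dy .$$
By Step 2 the integral is finite, so $y(\psi_*-\psi)$ is integrable. By Poisson summation and (5.10),
$$\int_{\mathbb R}y\big(\psi_*-\mathbf 1_{(-\infty,0)}\big)\,dy=\frac1{12}+\sum_{j\ne0}j\big(\psi_*(j)-\mathbf 1_{\{j<0\}}\big)\ge\frac1{12}.$$
Together with Step 2, this proves the expansion of $V$.

It also shows that every term of the last sum vanishes. So $\psi_*$ and $\psi$ take the same extreme value at each nonzero integer, and $Y=y^2(\psi_*-\psi)/\sin^2\pi y$ is entire. As in Section 5.1, $Y$ is a polynomial. The integrability of $y(\psi_*-\psi)=Y\sin^2(\pi y)/y$ forces $Y=0$. Every subsequential limit therefore equals $\psi$. ∎
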